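\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[cmtip,all]{xy}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Automorphisms of open varieties with irreducible boundary}
\author{Claude}
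\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Lamy proved that an isomorphism between the complements of
irreducible boundaries in two dlt surfaces is a composition of simple links,
supported on the boundary, between completions with irreducible boundary.
We extend this theorem to every dimension, for boundaries whose curves are all
numerically proportional, a condition which is automatic on a surface. The
intermediate varieties are projective if the boundary is not big, and projective
over an affine variety in general. We show that neither restriction can be
removed. In particular, for all $n\ge3$ and all $r$, we exhibit an automorphism
of $\A^n$ which cannot be factored through projective log canonical completions
with at most $r$ boundary components.
\end{abstract}

\maketitle

\section*{Introduction}

An automorphism of a smooth quasi-projective variety $V$ can be viewed as a
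birational map between projective completions of $V$, and one may try to cut this
map into simple pieces. Two general tools are available. The weak factorization
theorem \cite{AKMW} leaves $V$ untouched, but gives no control on the number of
boundary components. The log Sarkisov program \cite{BM,HM} controls the
intermediate varieties, but in general it modifies $V$.

For surfaces, Dubouloz and Lamy \cite[Theorem 1]{DL} obtained both advantages at
once. They showed that two dlt completions with irreducible boundary are joined
by links $S_{i-1}\leftarrow Z_i\to S_i$, where $S_i$ and $Z_i$ are dlt completions
of $V$ with one and two boundary components respectively. They suggested that
irreducibility of the boundary could also be the right condition for the study of
the automorphisms of $\A^3$. The purpose of this paper is to determine what
becomes of their theorem in higher dimension.

We need some vocabulary. Varieties are complex, normal and quasi-projective. A
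\emph{partial completion} of $V$ is a pair $(Y,B_Y)$, where $Y$ contains $V$ as the
complement of the reduced divisor $B_Y$. It is a \emph{completion} if $Y$ is
projective, and it is \emph{convex} if $Y$ is projective over an affine variety.
Thus a convex $Y$ is projective as soon as $\OO(Y)=\C$. It is \emph{lc} if the pair
is log canonical, and \emph{dlt} if the pair is divisorially log terminal and $Y$
is $\Q$-factorial. We consider three operations between convex dlt partial
completions of $V$:
\begin{itemize}
\item the \emph{contraction} of a boundary component, associated with a
$(K+B)$-negative extremal ray;
\item the \emph{flip} or \emph{flop} of a $(K+B)$-negative or $(K+B)$-trivial
extremal ray whose locus lies in the boundary;
\item the \emph{deletion} of a semiample boundary component $E$, which replaces
$Y$ by $Y\minus E$.
\end{itemize}
A typical deletion is the removal of the fiber at infinity of a fibration over
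$\PP^1$. A \emph{descent} is a finite sequence of these operations, exactly one
of which is a contraction or a deletion. Finally, an irreducible boundary
$B\subset X$ has \emph{rank one} if all the curves in $B$ are numerically
proportional in $X$. This always holds if $X$ is a surface, or if $X$ or $B$ has
Picard number one. Our factorization result is the following.

\begin{theorem}\label{th:main}
Let $f\colon V\to V'$ be an isomorphism of smooth quasi-projective varieties of
dimension $n\geq2$. Let $(X,B)$ and $(X',B')$ be dlt completions of $V$ and $V'$
with irreducible boundaries, and assume that $B$ has rank one. If
$f\colon X\dashrightarrow X'$ is not an isomorphism, it is a composition of
finitely many \emph{links}
\[
\xymatrix@R=5mm{ & Z_i\ar@{-->}[dl]\ar@{-->}[dr]\\ X_{i-1} && X_i}
\]
where $X_0=X,X_1,\dots,X_k=X'$ are convex dlt partial completions of $V$ with
irreducible boundary, $Z_i$ is a convex dlt partial completion with two boundary
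components, and the arrows are descents, one for each of these components.

If $n=2$, or if $B$ is not big, all these varieties are projective and no deletion
occurs.
\end{theorem}

On a surface there is neither flip nor flop, so the case $n=2$ is exactly the
theorem of Dubouloz and Lamy, which we do not reprove. For $n\ge 3$ the statement
covers, among others, all the automorphisms of $\A^n$.

One would of course prefer to have projective varieties in all cases. Our second
result shows that this is impossible, already for the affine space. It remains
impossible if one allows log canonical singularities, more general steps, and any
fixed number of boundary components. Say that two completions of $V$ are
\emph{adjacent} if they both dominate a third one, with arbitrary singularities,
by morphisms extending the identity of $V$. This includes blow-ups, contractions,
flips, flops and their inverses.

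\begin{theorem}\label{th:sharp}
Let $n\ge3$, and let $h\in\C[x]=\C[x_1,\dots,x_{n-2}]$ be a squarefree polynomial
whose zero set has $r\geq1$ irreducible components which are not uniruled. Put
$w=h^3z+y^2$ and consider the automorphism
\[
f_h\colon(x,y,z)\longmapsto(x,\;y+h^3w,\;z-2yw-h^3w^2)
\]
of $\A^n$. In any factorization
$\PP^n=Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_k=\PP^n$ of
$f_h$ through successively adjacent lc completions of $\A^n$, some $Y_i$ has at
least $r+1$ boundary components. Moreover, $f_h$ is not a composition of links
between projective completions.
\end{theorem}

A point is not uniruled, so for $n=3$ any polynomial with $r$ simple roots will
do. For $n\geq4$ one can take $h=\prod_{j=1}^r(x_1^{n-1}+\dots+x_{n-2}^{n-1}-j)$.
We also show, by an example in dimension $4$, that Theorem \ref{th:main} is false
without the rank one assumption (Proposition \ref{prop:rank}). We leave open
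whether this assumption is needed in dimension $3$, and whether projective links
exist when no condition at all is put on the singularities.

Let us compare these statements with earlier work. In dimension $2$, more general
factorizations are due to Polyakova \cite{Pol}. When $B$ can be contracted to a
point it is a Koll\'ar component, and the $Z_i$ are close to the Koll\'ar models of
Xu and Zhuang \cite{XZ}. In this local situation Liu and Xu \cite{LX} proved, using
normalized volumes, that the Koll\'ar valuations attached to a fixed complement
form a path connected set. Our proof of Theorem \ref{th:main} borrows from Hacon
and McKernan \cite{HM} the idea of reading links along a path of adjoint divisors,
and from the construction of Koll\'ar components \cite{Xu} the use of tie breaking.
The automorphisms $f_h$ are modelled on that of Nagata, whose wildness was proved
by Shestakov and Umirbaev \cite{SU}; see \cite{Kis} for an approach through the
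Sarkisov program. Wildness by itself does not exclude a factorization into links,
because the intermediate completions need not be toric. It is also known that the
usual Sarkisov factorization of an automorphism of $\A^3$ may modify $\A^3$ (see
the introduction of \cite{DL}). That is a statement about one algorithm, whereas
Theorem \ref{th:sharp} concerns all factorizations.

In Section \ref{sec:proj} we recall what we need from the minimal model program
and prove Theorem \ref{th:sharp}, which explains why convex models have to be
introduced. Section \ref{sec:fact} contains the proof of Theorem \ref{th:main}.
In Section \ref{sec:ex} we factor the simplest $f_h$ explicitly and give the
example of higher rank.

\section{Projective completions of affine spaces and the minimal model program}
\label{sec:proj}

\subsection{Overview of the tools}\label{sec:tools}

We use \cite{KM,Kol} for singularities of pairs, adjunction and the negativity
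lemma. A prime divisor is identified with its valuation, so it keeps its name on
all birational models. Let $(Y,\Delta)$ be a $\Q$-factorial dlt pair, projective
over a variety $U$. The steps of a $(K_Y+\Delta)$-MMP preserve the $\Q$-factorial
dlt condition. They are isomorphisms over the generic point of every lc center of
the resulting pair, by \cite[Lemma 3.38]{KM}. We shall use the following results,
where everything is relative to $U$.

\begin{enumerate}
\item[(M1)] If $A$ is ample, the $(K_Y+\Delta+A)$-MMP with scaling of an ample
divisor ends with a Mori fiber space, or with a model on which this divisor is
semiample. The same holds with $A=0$ if $K_Y+\Delta$ is not pseudo-effective, or
if the pair is klt and $Y\to U$ is birational
\cite[Corollaries 1.3.3 and 1.4.2]{BCHM}.
\item[(M2)] If $U$ is affine and $-(K_Y+\Delta)$ is ample, then $Y$ is a Mori dream
space \cite[Corollary 1.3.2]{BCHM}. So any MMP for any divisor exists and
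terminates, and on each variety encountered the cone of curves is rational
polyhedral and nef divisors are semiample \cite[Proposition 1.11]{HK}.
\item[(M3)] If $Y\to U$ is birational and $K_Y+\Delta$ is $\Q$-linearly equivalent
over $U$ to an effective exceptional divisor, then the MMP with scaling terminates
and contracts this divisor \cite[Theorem 1.8]{Bir}.
\end{enumerate}

In the rest of this section, $V=\A^n$ has coordinates $x=(x_1,\dots,x_m),y,z$,
where $m=n-2$, and $\K=\C(x)$. On each completion we take for canonical divisor the
divisor of $\omega=dx_1\wedge\dots\wedge dx_m\wedge dy\wedge dz$. A \emph{divisor at
infinity} is a divisorial valuation without center on $V$. For such a divisor $E$
we put
\[
\deg_E=-\ord_E,\qquad a(E)=1+\ord_E\omega .
\]
We say that $E$ is \emph{horizontal} if $\ord_E$ is trivial on $\K$. We say that $E$
\emph{lies over} an irreducible hypersurface $\Gamma\subset\A^m$ if the restriction
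of $\ord_E$ to $\K$ is a positive multiple of $\ord_\Gamma$.

\subsection{Boundary components which cannot be avoided}

The next lemma is a standard application of the MMP.

\begin{lem}\label{lem:dominate}
Let $(E,\Delta)$ be a projective dlt pair, and $q\colon E\to C$ a surjective
morphism such that $-(K_E+\Delta)$ is ample or numerically trivial over $C$. Let
$\rho\colon E\dashrightarrow\overline\Gamma$ be a dominant map to a projective variety
which is not uniruled. Then any component $P$ of $\lfloor\Delta\rfloor$ which
dominates $C$ also dominates $\overline\Gamma$.
\end{lem}

\begin{proof}
After adding a general ample divisor to $\Delta$ in the first case, and taking a
small $\Q$-factorialization, we may assume that $K_E+\Delta\equiv_C0$ and that $E$
is $\Q$-factorial. Then $K_E+\Delta-P\equiv_C-P$ is not pseudo-effective over $C$,
so its MMP ends with a Mori fiber space $E^*\to C^*$. All the rays involved are
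$P$-positive. Hence $P$ is not contracted, and it dominates $C^*$. The general
fibers of $E^*\to C^*$ are rationally connected \cite{Zh}. As $\overline\Gamma$ is
not uniruled, $\rho$ factors rationally through $C^*$, and the assertion follows.
\end{proof}

\begin{prop}\label{prop:forced}
Let $(Y,B_Y)$ be an lc completion of $V$, let $\Theta$ be an $\R$-Cartier divisor
supported on $B_Y$, and put $c(E)=a(E)+\ord_E\Theta$. Let $\Gamma\subset\A^m$ be an
irreducible hypersurface which is not uniruled. Assume that $c\ge0$ on all
horizontal divisors at infinity, and that $c<0$ on some divisor at infinity lying
over $\Gamma$. Then some component of $B_Y$ lies over $\Gamma$.
\end{prop}

\begin{proof}
Choose a smooth completion $(W,D)$ with simple normal crossing boundary and a
morphism $p\colon W\to Y$, such that $x$ extends to a morphism $W\to\PP^m$ and $D$
contains the divisor of the last assumption. The components of $D$ whose image in
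$\PP^m$ contains $\Gamma$ are the horizontal ones and those lying over $\Gamma$.
Let $g$ be an equation of $\Gamma$, and $G$ an effective Cartier divisor on $Y$
whose support contains $B_Y$. Put
\[
L=K_W+D+p^*(\Theta+\varepsilon G)+\nu\dv(g).
\]
A component $E$ of $D$ has coefficient $c(E)+\varepsilon\ord_EG+\nu\ord_Eg$ in $L$.
So we can choose first a small $\varepsilon>0$, then $\nu>0$, in such a way that:
\begin{itemize}
\item $L$ is effective on $V$, and the horizontal components of $D$ have positive
coefficient;
\item the components lying over $\Gamma$ have nonnegative coefficient, and the set
$\Sigma$ of those with coefficient zero is not empty.
\end{itemize}

Since $(Y,B_Y)$ is lc, (M3) provides a $(K_W+D)$-MMP over $Y$, say
$W=W_0\dashrightarrow\dots\dashrightarrow W_l$, with $K_{W_l}+D_l\equiv_Y0$. At each
stage the transform $L_j$ of $L$ satisfies $L_j\equiv_YK_{W_j}+D_j$. Let $q$ be
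either a divisorial contraction $W_j\to W_{j+1}$ of this MMP, or the morphism
$W_j\to Y$ with $j=l$. We claim the following.

\smallskip
$(*)$ \emph{If $E\in\Sigma$ and $E'\ne E$ are components of $D_j$ with
$q(E\cap E')=q(E)$, then $E'$ is horizontal or lies over $\Gamma$.}
\smallskip

Indeed, some component $P$ of $E\cap E'$ dominates $q(E)$. It is an lc center, and
it has coefficient one in the dlt pair $(E,\Diff_E(D_j-E))$. By Lemma
\ref{lem:dominate}, $P$ dominates $\Gamma$ under the restriction of $x$ to $E$. As
$W\dashrightarrow W_j$ is an isomorphism over the generic point of $P$, the image of
$E'\subset W$ in $\PP^m$ contains $\Gamma$. This proves $(*)$.

Let $\Phi$ be a general fiber of $E\to q(E)$. Since $E\not\subset\Supp L_j$, it
follows from $(*)$ that $L_j|_\Phi$ is effective. If $q$ were a step of the MMP
contracting $E$, then $\Phi$ would have positive dimension and $-L_j|_\Phi$ would be
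ample, which is absurd. So all members of $\Sigma$ are divisors on $W_l$.

Now let $q\colon W_l\to Y$. Choose $C$ of maximal dimension among the $q(E)$,
$E\in\Sigma$, and put $\Sigma_C=\{E\in\Sigma:q(E)=C\}$. If $\dim C=n-1$ we are done,
so assume that $\dim C<n-1$. Let $o\in C$ be a general point. For $E\in\Sigma_C$,
the fiber $\Phi=E\cap q^{-1}(o)$ has pure positive dimension, and $L_l|_\Phi$ is
effective and numerically trivial. Since the components of $L_l$ are $\Q$-Cartier,
none of them meets $\Phi$. By $(*)$, any component of $D_l$ meeting $\Phi$ then
belongs to $\Sigma$. Its image contains $C$, so it belongs to $\Sigma_C$.

The fiber $q^{-1}(o)$ is connected. It is contained in $D_l$, because the
complement of the affine variety $V$ in $W_l$ has pure codimension one. Therefore
all components of $D_l$ which meet $q^{-1}(o)$ belong to $\Sigma_C$. But one of them
is the strict transform of a component of $B_Y$ through $o$, whose image has
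dimension $n-1$. This is a contradiction.
\end{proof}

\subsection{Inadequacy of projective completions}

Let $h$ and $w$ be as in Theorem \ref{th:sharp}, and write $f_h=(x,y',z')$. One
checks that $h^3z'+y'^2=w$. Hence $f_h$ is an automorphism of Jacobian $1$, with
inverse $(x,\,y-h^3w,\,z+2yw-h^3w^2)$.

We have $\K[y,z]=\K[y,w]$. Let $\PP^2_\K$ be the projective plane with affine
coordinates $(y,w)$, and $\ell$ its line at infinity. This is a horizontal divisor
at infinity, and $\deg_\ell$ is the total degree in $(y,w)$. Any other horizontal
divisor at infinity is centered at a closed point of $\ell$.

By a \emph{polarization} of a completion $Y$ we mean a convex combination
$\Theta=\sum\alpha_iH_i$ of big and base point free Cartier divisors supported on
the boundary. They need not be effective. The sections of $H_i$ are polynomials,
and for every divisor at infinity $E$ we have
\begin{equation}\label{eq:max}
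\ord_EH_i=\max\{\deg_Eg:\ g\in H^0(Y,H_i)\}.
\end{equation}
Since $H_i$ is big, its sections do not all lie in $\C[x]$, so $\ord_\ell\Theta>0$.
We put
\[
c_\Theta(E)=a(E)+2\,\frac{\ord_E\Theta}{\ord_\ell\Theta}.
\]
This function does not change when $\Theta$ is pulled back to another completion.
The form $\omega=h^{-3}dx\wedge dy\wedge dw$ has divisor $-3\ell$ on $\PP^2_\K$, so
$c_\Theta(\ell)=0$. A closed point of $\ell$ is called \emph{bad} for $\Theta$ if it
is the center of a horizontal divisor $E$ with $c_\Theta(E)<0$. The next lemma is an
argument of Noether--Fano type.

\begin{lem}\label{lem:bad}
A polarization has at most one bad point.
\end{lem}

\begin{proof}
Choose $g_i\in H^0(Y,H_i)$ with $\deg_\ell g_i=\ord_\ell H_i$, and write
$\dv(g_i)=C_i-(\deg_\ell g_i)\ell$ on $\PP^2_\K$. The effective divisor
$C=\frac2{\ord_\ell\Theta}\sum\alpha_iC_i$ has degree $2$ and does not contain $\ell$.
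Let $E$ be horizontal, with log discrepancy $A(E)$ over $\PP^2_\K$. Then
$a(E)=A(E)-3\ord_E\ell$, and \eqref{eq:max} gives
\[
c_\Theta(E)\ \ge\ a(E)+2\ord_E\ell-\ord_EC\ =\ A(E)-\ord_E(\ell+C).
\]
So $(\PP^2_\K,\ell+C)$ is not lc at a bad point. By inversion of adjunction
\cite[Theorem 5.50]{KM}, the divisor $C|_\ell$ has coefficient greater than $1$ at
such a point. As it has degree $2$, this happens at most once.
\end{proof}

\begin{lem}\label{lem:vertical}
For each component $\Gamma$ of $\{h=0\}$ there is a divisor at infinity $E$ lying
over $\Gamma$ such that $c_\Theta(E)\le-1$ for all polarizations $\Theta$ of all
completions.
\end{lem}

\begin{proof}
On $\A^m\times\PP^1\times\PP^1$, with coordinates $(x,y,w)$, the functions
$h,1/y,1/w$ are regular parameters at the generic point of
$\Gamma\times\{\infty\}\times\{\infty\}$. Let $E$ be the exceptional divisor of the
weighted blow-up with weights $2,3,6$. Its log discrepancy is $11$, and $\omega$ has
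poles of orders $3,2,2$ along the three coordinate divisors. Hence
\[
a(E)=11-6-6-12=-13.
\]
We have $\deg_Ey=3$ and $\deg_Ew=6$. Since $z=(w-y^2)/h^3$, we also have
$\deg_Ez\le12$.

The relation $y^2=w-h^3z$ shows that any polynomial $g$ is a $\C[x]$-linear
combination of monomials $y^ez^iw^j$ with $e\in\{0,1\}$. The leading form of such a
monomial in $\K[y,w]$ is $\pm h^{-3i}y^{e+2i}w^j$, and these forms are linearly
independent over $\K$. So $\deg_\ell g$ is the maximum of $e+2i+j$ over the monomials
which occur in $g$, and
\[
\deg_Eg\le\max(3e+12i+6j)\le6\deg_\ell g .
\]
By \eqref{eq:max} we get $\ord_E\Theta\le6\ord_\ell\Theta$, whence
$c_\Theta(E)\le-13+12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
The completions $Y_0$ and $Y_k$ are the projective spaces attached to the
coordinates $(x,y,z)$ and $(x,y',z')$. Let $Y_{i-1/2}$ be a completion dominated by
$Y_{i-1}$ and $Y_i$. Since $\Pic V=0$, for each $j\in\frac12\Z\cap[0,k]$ there is a
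very ample divisor $\Theta_j$ on $Y_j$ supported on the boundary. For $\Theta_0$ and
$\Theta_k$ we take the hyperplanes at infinity. Interpolating linearly between
pull-backs, we obtain a path $\Theta_s$, $s\in[0,k]$, such that $\Theta_s$ is a
polarization of $Y_i$ whenever $|s-i|\le\frac12$. For each fixed $E$, the number
$c_{\Theta_s}(E)$ is continuous in $s$.

Let $E$ be the horizontal divisor such that $\deg_E$ is the total degree in $(y,z)$.
We have $a(E)=-2$, $\ord_E\Theta_0=1$ and $\ord_\ell\Theta_0=2$, so
$c_{\Theta_0}(E)=-1$. Its center $[y:w]=[0:1]$ is thus bad for $\Theta_0$. In the same
way the point $[y':w]=[0:1]$, that is $[y:w]=[-h^3:1]$, is bad for $\Theta_k$.

For each closed point $Q\in\ell$, the set of $s$ such that $Q$ is bad for $\Theta_s$
is open in $[0,k]$. These sets are pairwise disjoint by Lemma \ref{lem:bad}, and at
least two of them are not empty. So they do not cover $[0,k]$, and some $\Theta_s$
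has no bad point. Say that it is a polarization of $Y_i$. By Lemma
\ref{lem:vertical}, Proposition \ref{prop:forced} applies to $Y_i$, to the divisor
$2\Theta_s/\ord_\ell\Theta_s$, and to each of the $r$ components of $\{h=0\}$ which
are not uniruled. This gives $r$ distinct boundary components of $Y_i$, along which
$x_1$ is regular and $h$ vanishes. There is at least one more, along which $x_1$ has
a pole.

Finally, suppose that $f_h$ is a composition of links between projective
completions $X_j$. The convex varieties occurring in these links have only constant
regular functions, so they are projective and form a chain as above. Each of their
boundary components is the whole boundary of some $X_j$. Hence $h$ vanishes along
the boundary of some $X_j$. It is then a nonconstant regular function on $X_j$,
which is absurd.
\end{proof}

\section{The factorization in arbitrary dimension}\label{sec:fact}

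We first show that a boundary of rank one leads to one of three log Fano
situations. We then construct the links in these situations and deduce Theorem
\ref{th:main}.

\subsection{Geometry of the boundaries}\label{sec:boundary}

Let $(X,B)$ and $(X',B')$ be dlt completions with irreducible boundaries of the same
smooth variety $V$, identified with $V'$ by means of $f$. Choose a common resolution
$p\colon W\to X$, $p'\colon W\to X'$, which is an isomorphism over $V$ and whose
boundary $D=\sum E_i$ has simple normal crossings. Write
\begin{equation}\label{eq:ram}
K_W+D=p^*(K_X+B)+\sum a_iE_i=p'^*(K_{X'}+B')+\sum a'_iE_i .
\end{equation}
Both pairs are purely log terminal (plt). So $a_i\ge0$ with equality only for
$E_i=B$, and $a_i'\ge0$ with equality only for $E_i=B'$.

\begin{lem}\label{lem:neg}
If $B\ne B'$ as divisors on $W$, then $(K_X+B)|_B$ is not nef. If $B=B'$ and $B$ has
rank one, then $f\colon X\dashrightarrow X'$ is an isomorphism.
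\end{lem}

\begin{proof}
Suppose that $(K_X+B)|_B$ is nef. The curves contracted by $p'$ lie in $D$, so the
divisor $G=\sum(a_i-a_i')E_i=p'^*(K_{X'}+B')-p^*(K_X+B)$ is anti-nef over $X'$. As
$p'_*G\ge0$, the negativity lemma gives $G\ge0$. Looking at the coefficient of $B$,
we find $B=B'$.

If $B=B'$, then $f$ is an isomorphism in codimension one. Let $H$ be the strict
transform of a very ample divisor $H'$ of $X'$. The system $|H|$ has no fixed
component and no base point on $V$. So $H$ is nonnegative on the curves meeting $V$
and on a general curve of $B$. If $B$ has rank one, $H$ is therefore nef, and
$p^*H=p'^*H'$ by the negativity lemma. Thus $f$ is a small morphism onto a
$\Q$-factorial variety, hence an isomorphism.
\end{proof}

\begin{prop}\label{prop:three}
Assume that $n\ge3$, that $B$ has rank one, and that $B\neq B'$. Then one of the
following holds.
\begin{enumerate}
\item There is a $\Q$-factorial klt projective variety $T=V\sqcup\{t\}$ such that $X$
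and $X'$ map to $T$, with $-(K_X+B)$ and $-(K_{X'}+B')$ ample over $T$.
\item There are morphisms from $X$ and $X'$ to a smooth projective curve $T$, which
agree on $V$, such that $B$ and $B'$ are the supports of the fibers over a point $t$.
Over a neighborhood of $t$ both are Mori fiber spaces.
\item The divisor $B$ is big. The morphism $V\to\overline V=\Spec\OO(V)$ is
projective, and is an isomorphism over the complement of a finite set. The variety
$\overline V$ is klt with torsion class group. Replacing $V$ by $\overline V$ in $X$
and $X'$ gives dlt completions of $\overline V$ on which the boundary is ample and
$K+B$ is anti-ample.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be the half-line spanned by the curves of $B$, and let $H$ be ample on $X$.
By Lemma \ref{lem:neg}, $(K_X+B)\cdot R<0$.

\smallskip
\emph{Suppose that $B\cdot R<0$.} Choose $b>0$ with $(H+bB)\cdot R=0$. Since
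$H+bB\ge H$ on the curves not contained in $B$, this divisor is nef and vanishes on
$\overline{NE}(X)$ only along $R$. So $R$ is an extremal ray. Its contraction
$X\to T$ maps $B$ to a point $t$, and $T$ is $\Q$-factorial and klt. As $W\to T$
contracts $D$, it factors through $X'$. The only exceptional divisor of $X'\to T$ is
$B'$, so $-B'$ is ample over $T$, and $K_{X'}+B'$ is numerically a positive multiple
of $B'$ over $T$. This is case (1).

\smallskip
\emph{Suppose that $B\cdot R=0$.} Then $B$ is nef. Let $b_0B$ be Cartier, with
$b_0>0$, and fix $b>2nb_0$. The divisor $K_X+bB$ is negative on the class
$B\cdot H^{n-2}\in R$, which is a product of nef classes. So it is not
pseudo-effective. Since $bB+\varepsilon H$ is ample for $\varepsilon>0$, (M1) gives a
$(K_X+bB)$-MMP with scaling of $H$ which ends with a Mori fiber space $X^*\to T$.

As long as a neighborhood of $B$ is unchanged, $B$ remains nef of rank one and
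$b_0B$ remains Cartier. The next ray is then $K$-negative, hence spanned by a curve
$C$ with $-K\cdot C\le2n$ \cite{Kaw}, and our choice of $b$ forces $B\cdot C=0$. If
this ray is not $R$, its curves are disjoint from $B$, so the step is birational and
is an isomorphism near $B$. If it is $R$, then $B$ is the pull-back of a
$\Q$-divisor supported at a point $t$, so the target is a curve. Thus $T$ is a
curve, and $X$ agrees with $X^*$ over a neighborhood $T^\circ$ of $t$. The map
$X\dashrightarrow T$ has disjoint complete fibers, so it is a morphism, and as before
so is $X'\dashrightarrow T$. Over $T^\circ$, every divisor on $X'$ is $\Q$-linearly
equivalent to a combination of $K_{X'}$ and of fibers, because this is true on $V$.
This gives case (2).

\smallskip
\emph{Suppose that $B\cdot R>0$.} Then $B|_B$ is ample. By
\cite[Example 1.2.30]{Laz}, a multiple of $B$ defines a birational morphism
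$X\to\overline X$, which is an isomorphism near $B$ and makes $B$ ample. We have
$\overline X\minus B=\overline V$, and the exceptional locus $F\subset V$ is complete
and has finite image.

An affine variety of dimension $n$ has no rational homology in degrees $j>n$
\cite[Theorem 3.1.13]{Laz}. So $H_j(F,\Q)\to H_j(V,\Q)$ is onto for $j>n$. By duality
$H^i(X,B;\Q)\simeq H_{2n-i}(V,\Q)$. Since $n\ge3$, we find that $H^1(X,B;\Q)=0$, and
that $H^2(X,B;\Q)$ is spanned by the classes of the divisors contained in $F$. The
pair $(B,\Diff_B0)$ is klt and log Fano, so $H^1(B,\OO_B)=0$ and $H^1(B,\Q)=0$. It
follows that $H^1(X,\Q)=0$, and that $\Pic(X)_\Q$ embeds into $H^2(X,\Q)$. Now any
divisor on $X$ becomes numerically trivial on $B$ after adding a rational multiple
of $B$. Hence $\Cl(X)_\Q$ is spanned by $B$ and the divisors contained in $F$.

Consequently $\Cl(\overline X)_\Q=\Q B$. So $\overline X$ is $\Q$-factorial,
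$\Cl(\overline V)$ is torsion, and $-(K_{\overline X}+B)$ is ample. The non-klt locus of
$(\overline X,B)$ is the union of $B$ and a finite set. It is connected by the
connectedness theorem \cite[Theorem 17.4]{FA}, so $\overline V$ is klt. Finally,
$\Cl(X')_\Q$ is spanned by $B'$ and the divisors in $F$, so $B'$ has rank one too. In
cases (1) and (2) the ring $\OO(V)$ has transcendence degree at most one. So $X'$
also falls in the present case, and we have (3).
\end{proof}

\subsection{The log Fano case}\label{sec:fano}

In this subsection we allow $V$ to have isolated $\Q$-factorial klt singularities.
On a convex variety $Y$, the positivity of divisors and the MMP are always understood
relatively to $\Spec\OO(Y)$. The following statement involves no assumption on the
rank.

\begin{prop}\label{prop:fano}
Let $(X,B)$ and $(X',B')$ be convex dlt partial completions of $V$ with irreducible
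boundaries $B\ne B'$, such that $-(K_X+B)$ and $-(K_{X'}+B')$ are ample. Assume one of
the following.
\begin{enumerate}
\item[(a)] We have $\Spec\OO(X)=\Spec\OO(X')=T$, and $B,B'$ are the supports of the
fibers over a point $t\in T$. Either $T$ is a curve, or $T=V\sqcup\{t\}$ is
$\Q$-factorial and klt.
\item[(b)] The varieties $X,X'$ are projective, $B,B'$ are ample, and $K_V\sim_\Q0$.
\end{enumerate}
Then $X\dashrightarrow X'$ is a composition of links. In case {\rm(a)} all the
varieties involved are projective over $T$, and no deletion occurs.
\end{prop}

We take $(W,D)$ as in \S\ref{sec:boundary}, except that $W$ is only required to be
smooth along $D$. It is a convex dlt partial completion, and \eqref{eq:ram} still
holds. Two remarks will be used repeatedly.

First, in all the varieties constructed below the complement of $V$ has pure
codimension one, so they are partial completions. In case (b) this holds because $V$
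is affine. In case (a) the complement is a fiber over a curve, or the exceptional
locus of a birational morphism onto a $\Q$-factorial variety.

Secondly, in case (a), an effective nef divisor supported on the boundary is zero as
soon as it omits one boundary component. This follows from Zariski's lemma if $T$ is
a curve, and from the negativity lemma otherwise.

We begin by selecting the divisors which will be the successive boundaries.

\begin{lem}\label{lem:path}
There are distinct components $B=B_0,B_1,\dots,B_k=B'$ of $D$, and effective
$\Q$-divisors $L_1,\dots,L_k$, such that $L_j$ has support $D-B_{j-1}-B_j$ and
$L_j-(K_W+D)$ is ample. In case {\rm(b)}, $K_W+D$ is moreover $\Q$-linearly equivalent
to a divisor supported on $D$ in which all the $B_j$ have negative coefficient.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the open convex set of $\R$-divisors $M$ supported on $D$ such that
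$M-(K_W+D)$ is ample. As $X$ is $\Q$-factorial, there is a $p$-exceptional divisor $F$
with $-F$ ample over $X$. By \eqref{eq:ram}, the divisor $M=\sum a_iE_i-\varepsilon F$
lies in $\mathcal U$ for small rational $\varepsilon>0$. Its coefficients $m_i$ are
positive, except that of $B$, which is zero. Similarly we get
$M'=\sum m'_iE_i\in\mathcal U$ with positive coefficients, except that of $B'$, which
is zero.

Next we choose a $\Q$-divisor $N=\sum n_iE_i$ such that $N-(K_W+D)$ is nef, and in
which both $B$ and $B'$ have negative coefficient. In case (a) the divisor $-p^*B$ is
nef and has support $D$, so we take $N=M-b\,p^*B$ with $b$ large. In case (b) we take
$N\sim_\Q K_W+D$. The two coefficients are then negative because $K_X+B$ and
$K_{X'}+B'$ are anti-ample.

For the indices $i$ with $n_i<0$, consider the affine functions on $[0,1]$
\[
\lambda_i(s)=\frac{(1-s)m_i+sm_i'}{-n_i},\qquad\text{and put}\quad
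\lambda(s)=\min_i\lambda_i(s)\ge0 .
\]
Keeping $N$ fixed, we make a small rational perturbation of the nonzero $m_i$ and
$m'_i$, so that the graphs of the $\lambda_i$ are distinct and no three are
concurrent. The minimum is attained only by $B$ at $s=0$, and only by $B'$ at $s=1$.
Let $B_0,\dots,B_k$ be the components which attain it successively, and let
$0<s_1<\dots<s_k<1$ be the break points of the concave function $\lambda$. Then
\[
L_j=\frac{(1-s_j)M+s_jM'+\lambda(s_j)N}{1+\lambda(s_j)}
\]
belongs to $\mathcal U$. Its coefficients are positive, except those of $B_{j-1}$ and
$B_j$, which vanish.
\end{proof}

\begin{lem}\label{lem:Z}
For each $j$ there is a convex dlt partial completion $Z$ with boundary
$B_Z=B_{j-1}+B_j$, projective over $T$ in case {\rm(a)}, with the following two
properties: $-(K_Z+B_Z)$ is nef, and there is $\Delta\ge0$ such that $(Z,B_Z+\Delta)$ is
dlt and $-(K_Z+B_Z+\Delta)$ is ample.
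\end{lem}

\begin{proof}
Write $L=L_j=K_W+D+A$ with $A$ ample, and run the $L$-MMP with scaling of $A$. All
the contracted curves lie in the support of $L$. So $V$ is unchanged, and $B_{j-1}$,
$B_j$ are not contracted. By (M1) we reach a model $Y$ on which $L_Y$ is semiample, and
$L_Y+\tau A_Y$ is nef for some $\tau>0$. Put $Z=Y\minus\Supp L_Y$. This variety is
convex because $L_Y$ is semiample. In case (a) we have $L_Y=0$, so $Z=Y$. The boundary
of $Z$ is $B_{j-1}+B_j$, and $-(K_Z+B_Z)=A_Y|_Z$ is nef.

Let $H$ be an ample divisor on $Y$, with strict transform $H_W$. For small rational
$\eta>0$ the divisor $A-\eta H_W$ is ample, and we can choose
$\Delta_W\sim_\Q A-\eta H_W$ with $(W,D+\Delta_W)$ dlt. If $\eta$ is small enough, the
finitely many steps of $W\dashrightarrow Y$ are $(K_W+D+\Delta_W)$-negative. So
$(Y,D_Y+\Delta_Y)$ is dlt. Its restriction to $Z$ is the required pair, since
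$-(K_Z+B_Z+\Delta_Y|_Z)\sim_\Q\eta H|_Z$.
\end{proof}

Call a convex dlt partial completion $(Y,E)$ with irreducible boundary
\emph{admissible} if $-(K_Y+E)$ is semiample and, in case (a), $Y$ is projective over
$T$.

\begin{lem}\label{lem:descent}
Let $(Z,E+E')$ be a partial completion with the properties listed in Lemma
\ref{lem:Z}. Then there is a descent from $Z$ to an admissible $(Y,E)$. In case
{\rm(a)} it involves no deletion.
\end{lem}

\begin{proof}
We run an $E'$-MMP on $Z$, which is possible by (M2). A small positive multiple of
$E'$ is $\Q$-linearly equivalent to $K_Z+B_Z+\Delta+A'$, with $A'$ general and ample.
So all the resulting pairs are $\Q$-factorial and dlt. The contracted curves lie in
$E'$, so $V$ is unchanged and $E$ is not contracted.

We choose the rays as follows. Put $A=-(K+B)$, and suppose that $A+\tau E'$ is nef on
the current model for some rational $\tau\ge0$. This holds on $Z$ with $\tau=0$. If
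$E'$ is not nef, take $\tau$ maximal. As the cone of curves is rational polyhedral,
$\tau$ is rational and there is an extremal ray $R$ with $E'\cdot R<0$ and
$(A+\tau E')\cdot R=0$. We perform the corresponding step. We have
$(K+B)\cdot R=\tau E'\cdot R\le0$, and the transform of $A+\tau E'$ is again nef. After
finitely many flips and flops, one of two things happens.

Either $E'$ is contracted, and we obtain $(Y,E)$. This pair is plt, so $E'$ has
positive log discrepancy with respect to it, which means that the contraction is
$(K+B)$-negative. The divisor $-(K_Y+E)$ is nef, hence semiample.

Or $E'$ becomes nef, hence semiample, which is impossible in case (a). We then delete
$E'$ to obtain $(Y,E)$. The divisor $-(K_Y+E)$ is the restriction of the semiample
divisor $A+\tau E'$.
\end{proof}

\begin{lem}\label{lem:flops}
Two admissible partial completions $Y$, $\widetilde Y$ with the same boundary $E=B_j$ are
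joined by a sequence of flops.
\end{lem}

\begin{proof}
They are isomorphic in codimension one, so they both map projectively onto the same
variety $Y^c=\Proj\bigoplus_{l\ge0}H^0(Y,-l(K_Y+E))$. We claim that the curves
contracted by $Y\to Y^c$ lie in $E$ and are $E$-trivial. If $T$ is a curve, this holds
because $-K_V$ is ample and $E$ is a fiber. If $T=V\sqcup\{t\}$, all complete curves lie
in $E$, and $K_Y+E$ is numerically a positive multiple of $E$. In case (b), Lemma
\ref{lem:path} shows that $K_Y+E$ is a negative multiple of $E$, and $E$ is positive on
any complete curve meeting the affine variety $V$.

Let $H$ be the strict transform on $Y$ of a general ample divisor of $\widetilde Y$. For
small $\varepsilon>0$ the pair $(Y,E+\varepsilon H)$ is plt, and
\[
K_Y+E+\varepsilon H\ \equiv_{Y^c}\ \varepsilon H\ \equiv_{Y^c}\ K_Y+\varepsilon H .
\]
By (M1) applied to the klt pair $(Y,\varepsilon H)$, the corresponding MMP over $Y^c$
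terminates. Its steps are small since $H$ is movable. They are $(K+E)$-trivial, take
place in the boundary, and preserve the plt condition. The final model has a small
morphism onto the $\Q$-factorial variety $\widetilde Y$, so it is equal to $\widetilde Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fano}]
Let $Z_j$ be given by Lemma \ref{lem:Z}. By Lemma \ref{lem:descent} it descends to
admissible models with boundaries $B_{j-1}$ and $B_j$. For each $j$ fix one admissible
model $X_j$ with boundary $B_j$, taking $X_0=X$ and $X_k=X'$. By Lemma \ref{lem:flops},
the two descents from $Z_j$ can be continued by flops so as to end at $X_{j-1}$ and
$X_j$.
\end{proof}

\subsection{Proof of the factorization Theorem \ref{th:main}}

For $n=2$ the statement is \cite[Theorem 1]{DL}, so let $n\geq3$. By Lemma
\ref{lem:neg} we have $B\ne B'$, and we go through the cases of Proposition
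\ref{prop:three}.

In cases (1) and (2), we apply Proposition \ref{prop:fano}(a) over a small affine
neighborhood $T^\circ$ of $t$. Let $Y^\circ$ be any variety occurring in the resulting
links, including the targets of the small contractions. Gluing $Y^\circ$ with $V$, we
get $Y$ proper over $T$. We check that $Y$ is projective. In case (1), as $T$ is
$\Q$-factorial, some exceptional divisor on $Y^\circ$ is ample over $T^\circ$, and hence
over $T$. In case (2), take ample divisors on $Y^\circ$ and on $V$. Over a punctured
neighborhood of $t$, both are $\Q$-linearly equivalent to positive multiples of $-K_V$.
So suitable multiples of them glue to a line bundle on $Y$ which is ample over $T$.

In case (3), we apply Proposition \ref{prop:fano}(b) to $\overline V$. As $\overline V$ is
$\Q$-factorial, $V\to\overline V$ is the blow-up of an ideal with finite cosupport. We
blow up the same ideal in all the varieties which occur. This produces convex partial
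completions of $V$, and semiample boundary components remain semiample.

In each case we have changed nothing near the boundary, and $V$ is smooth. So the new
pairs are $\Q$-factorial and dlt, and each operation keeps its type. This gives the
required links. If $B$ is not big we are in case (1) or (2), where all the varieties
are projective and there is no deletion. \qed

\medskip
For affine varieties the proof gives more precise information, in any rank.

\begin{cor}\label{cor:affine}
Let $V$ be a smooth affine variety with $K_V\sim_\Q0$. Any two distinct dlt completions
of $V$ with irreducible ample boundaries are joined by links. On each intermediate
model $(X_j,B_j)$ the boundary is semiample, and $K_{X_j}+B_j\sim_\Q-d_jB_j$ with
$d_j>0$.
\end{cor}

\begin{proof}
A completion with ample boundary $B$ is equal to $\Proj\bigoplus_lH^0(lB)$, so the two
boundaries are distinct. On each completion $K+B$ is a rational multiple of $B$, which
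is negative by Lemma \ref{lem:neg}. So Proposition \ref{prop:fano}(b) applies. The last
assertion follows from Lemma \ref{lem:path} and the admissibility of $X_j$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{An automorphism of $\A^3$}

Take $n=3$ and $h=x$, so that $w=x^3z+y^2$ and
\[
f_x=(x,\;y+x^3w,\;z-2yw-x^3w^2).
\]
By Theorem \ref{th:sharp}, $f_x$ has no factorization into projective links. Here is one
with four convex links. A weight $u\in\Z^3$ defines a degree function $\deg_u$ on
$\C[x,y,z]$. For
\[
u_0=(1,1,1),\qquad u_1=(0,2,5),\qquad u_2=(-1,3,9),
\]
let $X_j$ be the toric partial completion $\Proj\bigoplus_{l\ge0}\{g:\deg_{u_j}g\le l\}$.
Thus $X_0=\PP^3$ and $X_1=\A^1\times\PP(1,2,5)$. Let $d_j$ be the sum of the entries of
$u_j$, and let $Z_j$ be the toric variety of the polyhedron
\[
\{v\in\R^3_{\ge0}:\ \langle u_{j-1},v\rangle\le d_{j-1},\ \langle u_j,v\rangle\le d_j\},
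\qquad j=1,2.
\]
This polyhedron is simple, and $(u_{j-1},u_j)$ is part of a basis of $\Z^3$. So $Z_j$ is
a convex dlt partial completion with two boundary components, and
$-(K+B)\sim d_{j-1}B_{j-1}+d_jB_j$ is ample on it. Lemma \ref{lem:descent} gives links
$X_0\dashrightarrow X_1\dashrightarrow X_2$. Now $f_x$ is homogeneous for the weight $u_2$,
so it extends to an automorphism of $X_2$. Going from $X_0$ to $X_2$ and back, we obtain
the announced factorization.

\subsection{A boundary of higher rank}

Let $S$ be an abelian surface, let $u,v$ be local parameters at a point $o\in S$, and let
$\mathcal I$ be the ideal $(u^2,v^2)$ cosupported at $o$. The Cayley--Bacharach condition
for $K_S=0$ holds trivially. So Serre's construction \cite[Theorem 5.1.1]{HL} provides a
vector bundle $\mathcal E$ and an exact sequence
\[
0\to\OO_S\to\mathcal E\to\mathcal I\to0 .
\]
The composition $\nu\colon\mathcal E\to\mathcal I\subset\OO_S\to\mathcal E$ has square
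zero. Let $P\to S$ be the bundle of lines in $\mathcal E$. Put $V=P\times\A^1$ and
$X=P\times\PP^1$, and let $s$ be the coordinate on $\A^1$. Then $X$ is a smooth completion
of $V$ with smooth irreducible boundary, and $f=1+s\nu$ is an automorphism of $V$.

\begin{prop}\label{prop:rank}
The map $f\colon X\dashrightarrow X$ is not a composition of links between convex dlt
partial completions of $V$.
\end{prop}

\begin{proof}
Suppose that it is, with intermediate models $(X_j,B_j)$ and $Z_j$. We have
$\OO(V)=\C[s]$, and $s$ has a pole along every boundary divisor. So all these varieties
are projective, and $s$ defines a morphism from each of them to $\PP^1$. They also map to
the abelian surface $S$, because they have rational singularities. In particular each
$B_j$ dominates $S$.

Over the generic point $\eta$ of $S$, there is a coordinate $\xi$ on $P_\eta$ in which
$f(\xi,s)=(\xi+s,s)$. Put $t=1/s$ and $\zeta=t\xi$, and let $\ell$ be the curve $\{t=0\}$ in
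the surface $Y_\eta=\PP^1_\zeta\times\A^1_t$ over $\C(S)$. Each $B_j$ other than $\ell$ is
centered at a closed point of $\ell$. For $B_0$ this point is $\zeta=0$, and for $B_k$ it
is $\zeta=-1$.

Suppose that no $B_j$ equals $\ell$. Then two consecutive ones, $B_{j-1}$ and $B_j$, have
distinct centers. On the dlt surface $(Z_j)_\eta$ they form a connected fiber, so they
cross at a smooth point. The map to $Y_\eta$ is not defined at this point, so its inverse
contracts $\ell$ there. This gives $\ord_\ell t\ge2$, which is false. Hence $B_j=\ell$ for
some $j$.

On a neighborhood $S^\circ$ of $o$, trivialize $\mathcal E$ so that the map to $\mathcal I$
is $(y,z)\mapsto u^2y-v^2z$. Consider the normal hypersurface
\[
Y=\{tw=u^2y-v^2z\}\subset S^\circ\times\A^1_t\times\PP^2_{[y:z:w]} .
\]
It coincides with $V$ over $S^\circ\times\{t\ne0\}$. Its divisor $\{t=0\}$ is irreducible,
and equal to $\ell$ because $\zeta$ is a $\C(S)$-multiple of $y/w$. So $Y$ and $X_j$ are
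isomorphic in codimension one over $S^\circ\times\A^1_t$. The class group of $X_j$ is
generated by $\OO_P(1)$, $\Pic S$ and $B_j$. Since $X_j$ is $\Q$-factorial, the transform
of $\OO_Y(1)$ is therefore relatively ample on it. It follows that $X_j\simeq Y$ over
$S^\circ\times\A^1_t$. But the divisor $\{t=0\}$ of $Y$ is singular in codimension one,
along $u=v=0$, whereas the boundary of a plt pair is normal. This is a contradiction.
\end{proof}

\end{document}
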